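\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}

\title[Recognition by the unlabelled prime graph]{On recognition of the groups $L_n(2)$ by the isomorphism type of the prime graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The prime graph of a finite group records which products of two distinct primes are orders of its elements.
We prove that infinitely many finite groups are determined, among all finite groups, by this graph with the labels of its vertices erased.
More precisely, for every $n\geqslant 48$ we decide whether $L_n(2)$ has this property.
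For odd $n$ it does if and only if $2^n-1$ is not a prime. For even $n$ we give an arithmetic criterion, which holds whenever $6$ divides $n$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, let $\pi(G)$ be the set of primes dividing $|G|$ and let $\omega(G)$, the spectrum of $G$, be the set of its element orders.
The prime graph $GK(G)$ has vertex set $\pi(G)$, and distinct primes $r$ and $s$ are joined in it when $rs\in\omega(G)$.

The problem of recognizing finite simple groups by spectrum has recently been solved in full \cite{GSV}.
The proofs, such as that of Grechkoseeva, Vasil'ev and Zvezdina \cite{GVZ} for $S_6(q)$, $O_7(q)$ and $O_8^+(q)$, use the spectrum in two ways.
The shape of the prime graph shows that a group with the given spectrum has a single nonabelian composition factor.
The numerical values of the element orders then identify this factor.
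One may ask when the numbers can be dispensed with altogether.
Following Cameron and Maslova \cite{CM}, we call a finite group $L$ \emph{recognizable by the isomorphism type of its prime graph} if
every finite group $G$ such that $GK(G)$ and $GK(L)$ are isomorphic as abstract graphs is isomorphic to $L$.
They proved that such a group is almost simple and posed the following problem \cite[Problem 5]{CM}.

\begin{problem}\label{p:1}
Which almost simple groups are recognizable by the isomorphism type of the prime graph?
\end{problem}

To our knowledge, only finitely many such groups have been found. They are $J_4$ \cite{Zav06}, seven further sporadic groups \cite{LP},
$^2G_2(27)$ and $E_8(2)$ \cite{CM}, and $^2E_6(2)$ and $E_8(q)$ with $q\in\{3,4,5,7,8,9,17\}$ \cite{CMZ}. All of them have disconnected prime graphs.
In a fixed dimension, examples are necessarily scarce. Indeed, $GK(L_n(q))$ is a union of cliques whose number is bounded in terms of $n$ \cite{But},
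so for fixed $n$ and $q\leqslant x$ these graphs fall into only $(\log x)^{O(1)}$ isomorphism types.

We fix the field and let the dimension grow, and we solve Problem \ref{p:1} for all the groups $L_n(2)$ with $n\geqslant 48$.
Let $R_i$ be the set of primes modulo which $2$ has multiplicative order $i$. For a given $n$, call an integer $k$ \emph{admissible} if
\begin{itemize}
\item some sum of $k$ distinct numbers from $1,2,4,\dots,2^{n-1}$ is divisible by a prime in $R_n$, or
\item some sum of $k$ distinct numbers from $0,1,2,4,\dots,2^{n-2}$ is divisible by a prime in $R_{n-1}$.
\end{itemize}

\begin{theorem}\label{t:1}
Let $n\geqslant 48$ and $L=L_n(2)$.
\begin{enumerate}
\item If $n$ is odd, then $L$ is recognizable by the isomorphism type of its prime graph if and only if $2^n-1$ is not a prime.
\item If $n$ is even, then $L$ is recognizable by the isomorphism type of its prime graph if and only if all of $1,\dots,n-1$ are admissible.
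This is so whenever $6$ divides $n$.
\item If the condition in {\rm(i)} or {\rm(ii)} fails, then infinitely many pairwise nonisomorphic finite groups have the same prime graph as $L$.
\end{enumerate}
\end{theorem}

Thus infinitely many finite groups are recognizable by the isomorphism type of the prime graph, and every finite group embeds in one of them.
Infinitely many of them have connected prime graphs, since $GK(L_n(2))$ is connected when neither $n$ nor $n-1$ is a prime.
Dimensions below $48$ and other series of classical groups are not treated here.

The closest earlier results on $L_n(2)$ all use the labels. These groups are recognizable by spectrum \cite{ZM}.
For large $n$, a group with the same labelled graph as $L_n(2)$ has $L_n(2)$ as its only nonabelian composition factor \cite{KM},
and $L_{16}(2)$ is determined by its labelled graph \cite{Zav10}.
The main step towards Theorem \ref{t:1} is to recover the labelled graph from the abstract one.

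\begin{theorem}\label{t:2}
Let $n\geqslant 48$ and $L=L_n(2)$. Suppose that $G$ is a finite group with solvable radical $K$ and that $GK(G)$ is isomorphic to $GK(L)$.
Then $G/K\simeq L$, and $GK(G)=GK(L)$ as labelled graphs.
\end{theorem}

To deal with $K$ when $n$ is odd, we need fixed points of elements that lie in no proper parabolic subgroup, where arguments of Hall--Higman type do not apply.

\begin{theorem}\label{t:3}
Let $n\geqslant 48$, let $s\in R_n$ with $s\neq 2^n-1$, and let $\ell$ be an odd prime not dividing $2^n-1$.
Then an element of order $s$ of $L_n(2)$ fixes a nonzero vector in every nonzero $L_n(2)$-module in characteristic $\ell$.
\end{theorem}

The proof of Theorem \ref{t:2} uses the classification of finite simple groups.
We locate a vertex by the largest size of a coclique through it, an idea due to Vasil'ev \cite{Vas15}.
The field is then detected by counting the vertices that lie only in small cocliques; here the exception $R_6=\varnothing$ to Zsigmondy's theorem is decisive.
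Theorem \ref{t:3} is proved with degenerate Gelfand--Graev characters \cite{Zel}.
Their multiplicities are known to give lower bounds for the degrees of Brauer characters (compare \cite{BK}), and we use them to bound character values as well.

\section{Preliminaries}

If $|a|>1$ and $r$ is an odd prime not dividing $a$, then $e(r,a)$ is the multiplicative order of $a$ modulo $r$.
Let $R_i(a)$ be the set of odd primes $r$ with $e(r,a)=i$, so that $R_i=R_i(2)$. The set of primes dividing an integer $a$ is $\pi(a)$.

\begin{lemma}[Bang--Zsigmondy, see \cite{Zs}]\label{l:bz}
If $|a|>1$ and $i\geqslant 3$, then $R_i(a)\neq\varnothing$, unless $(a,i)$ is $(2,6)$ or $(-2,3)$.
\end{lemma}

\begin{lemma}[Schinzel \cite{Sch}]\label{l:sch}
If $i\equiv 4\pmod 8$ and $i>20$, then $|R_i|\geqslant 2$.
\end{lemma}

A coclique is a set of pairwise nonadjacent vertices. We write $t(G)$ for the largest size of a coclique in $GK(G)$, and $t(r,G)$ for the largest size of one containing $r$.

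\begin{lemma}\label{l:str}
Let $G$ be a finite group with solvable radical $K$. Suppose that $t(G)\geqslant 3$ and that no vertex of $GK(G)$ is adjacent to all the others.
Then $S\leqslant \overline G=G/K\leqslant\Aut S$ for a nonabelian simple group $S$, and every coclique of size at least $3$ contains at most one prime dividing $|K|\cdot|\overline G/S|$.
\end{lemma}

\begin{proof}
Solvable groups have no cocliques of size $3$ by \cite[Theorem 1]{Hig}. So $G$ is nonsolvable and has even order, and $t(2,G)\geqslant 2$. The assertion is now the main theorem of \cite{Vas05}.
\end{proof}

\begin{lemma}[{\cite[Lemma 3.6]{Vas15}}]\label{l:hh}
Let $v$, $s$ and $r$ be distinct primes. Let $Q\rtimes\langle y\rangle$ act faithfully on a vector space $V$ in characteristic $r$, where $Q$ is a finite $v$-group, $|y|=s$ and $[Q,y]\neq1$.
If $C_V(y)=0$, then $Q$ is nonabelian, $v=2$ and $s$ is a Fermat prime.
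\end{lemma}

Let $\Lambda^k$ be the $k$th exterior power of the natural $L_n(2)$-module. The next argument is standard in the study of covers (compare \cite{Zav08}).

\begin{lemma}\label{l:wt}
Let $V$ be a nonzero finite $L_n(2)$-module in characteristic $2$. There is $k$ with $0\leqslant k\leqslant n-1$ such that every element of odd order fixing a nonzero vector of $\Lambda^k$ also fixes a nonzero vector of $V$.
\end{lemma}

\begin{proof}
We may extend scalars to the algebraic closure and assume that $V$ is irreducible.
By Steinberg's theorem \cite{St}, $V$ is the restriction of an irreducible module for the algebraic group $SL_n$ with $2$-restricted highest weight $\lambda$.
By \cite{Sup} (see also \cite{Pre}), its set of weights is that of the irreducible module of highest weight $\lambda$ in characteristic $0$.
This set contains the zero weight or a fundamental weight, and hence all weights of some $\Lambda^k$. Elements of odd order lie in maximal tori, so the lemma follows.
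\end{proof}

\section{Prime graphs of classical groups}

In this section $S$ is a simple classical group over a field of order $u$ and characteristic $v$, that is, one of
$L_m^\tau(u)$, $S_{2m}(u)$, $O_{2m+1}(u)$ and $O_{2m}^\pm(u)$, where $L_m^+=L_m$ and $L_m^-=U_m$. We assume that $m\geqslant 13$.

Set $\varphi(2)=\varphi(v)=1$. For any other $r\in\pi(S)$, set $\varphi(r)=e(r,\tau u)$ if $S=L_m^\tau(u)$.
If $S$ is symplectic or orthogonal, set $\varphi(r)=e(r,u)$ when $e(r,u)$ is odd and $\varphi(r)=e(r,u)/2$ otherwise.
Two primes with $\varphi\geqslant 2$ are said to lie in the same \emph{class} if $u$ has the same order modulo both of them.

The formulas for $|S|$ show that $\varphi\leqslant m$. In $L_m^\tau(u)$ each value of $\varphi$ gives at most one class.
In the other groups an even value gives at most one class and an odd value at most two; in $O_{2m}^\pm(u)$ the value $m$ gives at most one.

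The following facts are taken from the adjacency criteria and the tables of cocliques in \cite{VV05,VV11}.

\begin{lemma}\label{l:adj}
Let $r,s\in\pi(S)$ be distinct, with $\varphi(r)\leqslant\varphi(s)$.
\begin{enumerate}
\item If $\varphi(r)+\varphi(s)<m$, or if $r$ and $s$ lie in the same class, then $r$ and $s$ are adjacent.
\item Let $S=L_m^\tau(u)$. If $\varphi(r)\geqslant2$, then $r$ and $s$ are adjacent exactly when $\varphi(r)+\varphi(s)\leqslant m$ or $\varphi(r)$ divides $\varphi(s)$.
The primes not adjacent to $v$ are those with $\varphi\geqslant m-1$.
\item Let $S$ be symplectic or orthogonal and let $\varphi(r)\geqslant2$. Whether $r$ and $s$ are adjacent depends only on their classes.
They are adjacent if $\varphi(r)+\varphi(s)=m$ and $S\neq O_{2m}^\pm(u)$.
They are not adjacent if their classes differ, $\varphi(r)>m/3$ and $\varphi(r)+\varphi(s)>m$.
\item If $S$ is symplectic or orthogonal, then $t(S)\geqslant(3m-2)/4$.
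\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:tA}
Let $S=L_m^\tau(u)$ and $r\in\pi(S)$. If $\varphi(r)=1$, then $t(r,S)\leqslant3$. Otherwise $t(r,S)=\min\{\varphi(r),\lceil m/2\rceil\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:bz}, each value of $\varphi$ in the interval $(m/2,m]$ gives a class. By Lemma \ref{l:adj}, these $\lceil m/2\rceil$ classes are cliques with no edges between them.

If $\varphi(r)=1$, then the non-neighbours of $r$ have $\varphi\geqslant m-1$, so $t(r,S)\leqslant 3$.
If $2\leqslant i=\varphi(r)\leqslant m/2$, then the non-neighbours of $r$ are the primes $s$ with $m-i<\varphi(s)\leqslant m$ and $i\nmid\varphi(s)$.
They form $i-1$ of the above classes, so $t(r,S)=i$.
In particular, no coclique has more than $\lceil m/2\rceil$ vertices, which settles the case $\varphi(r)>m/2$.
\end{proof}

\begin{lemma}\label{l:small}
The following hold.
\begin{enumerate}
\item If $r$ divides $u(u^4-1)$, then $t(r,S)\leqslant5$.
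\item Let $\rho$ be a coclique such that, for every $s\in\rho$, either $\varphi(s)\geqslant m-1$ or $\varphi(s)$ is a power of $2$ (possibly $1$). Then $|\rho|\leqslant5$.
\item If $S$ is symplectic or orthogonal and $\varphi(r)\leqslant m/3$, then $t(r,S)\leqslant m/2+3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{l:adj}; in particular, a coclique meets each class at most once.

(i) If $S=L_m^\tau(u)$, then $\varphi(r)\leqslant4$ and Lemma \ref{l:tA} applies. Otherwise $\varphi(r)\leqslant2$.
If $S\neq O_{2m}^\pm(u)$, the non-neighbours of $r$ have $\varphi\geqslant m-1$ and lie in at most three classes.
If $S=O_{2m}^\pm(u)$, they have $\varphi\geqslant m-2$ and lie in at most four classes.

(ii) At most one member of $\rho$ has $\varphi<m/2$, and at most three have $\varphi\geqslant m-1$.
The interval $[m/2,m-2]$ contains at most one power of $2$, and this even value gives at most one class.

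(iii) Let $k=\varphi(r)$. The non-neighbours of $r$ have $m-k\leqslant\varphi\leqslant m$, so they lie in at most $(k+1)+(k+2)/2$ classes.
Hence $t(r,S)\leqslant 3k/2+3\leqslant m/2+3$.
\end{proof}

\begin{lemma}\label{l:L}
Let $n\geqslant48$ and $L=L_n(2)$. The vertices of $GK(L)$ are $2$ and the primes in $R_2,\dots,R_n$.
\begin{enumerate}
\item If $i\leqslant j$, then distinct primes $r\in R_i$ and $s\in R_j$ are adjacent if and only if $i+j\leqslant n$ or $i$ divides $j$.
Also $t(r,L)=\min\{i,\lceil n/2\rceil\}$.
\item The non-neighbours of $2$ form the set $R_{n-1}\cup R_n$. The non-neighbours of $3$ form the set $R_j$, where $j$ is the odd number in $\{n-1,n\}$.
\item Every vertex $r$ has $t(r,L)\geqslant2$, with equality only for $r=3$.
\item The vertices with $t(r,L)\leqslant6$ form the clique $\{2,3,5,7,31\}$. Exactly two vertices have $t(r,L)=11$.
\end{enumerate}
\end{lemma}

\begin{proof}
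Apply Lemmas \ref{l:adj} and \ref{l:tA}, noting that $R_2=\{3\}$, $R_3=\{7\}$, $R_4=\{5\}$, $R_5=\{31\}$, $R_6=\varnothing$ and $R_{11}=\{23,89\}$.
\end{proof}

\section{Restrictions on the group $G$}

In this section and the next, $n\geqslant48$, $L=L_n(2)$, and $G$ is a finite group for which we fix an isomorphism from $GK(L)$ onto $GK(G)$.
Let $\Delta_i\subseteq\pi(G)$ be the image of $R_i$, and let
$$X=\{r\in\pi(G)\mid t(r,G)\leqslant6\}.$$
By Lemma \ref{l:L}, the set $X$ is a clique of size $5$ and $t(G)=\lceil n/2\rceil\geqslant24$. Lemma \ref{l:str} gives
$$S\leqslant\overline G=G/K\leqslant\Aut S,$$
where $K$ is the solvable radical and $S$ is a nonabelian simple group.

Call $r\in\pi(G)$ \emph{bad} if it divides $|K|\cdot|\overline G/S|$, and \emph{good} otherwise.
The graph $GK(S)$ is a subgraph of $GK(G)$. Good primes lie in $\pi(S)$, and two of them are adjacent in $GK(G)$ if and only if they are adjacent in $GK(S)$.
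A coclique of $GK(G)$ of size at least $3$ contains at most one bad prime. Therefore $t(S)\geqslant23$ and
\begin{equation}\label{e:plus1}
t(r,G)\leqslant t(r,S)+1\quad\text{for all }r\in\pi(S).
\end{equation}

\begin{lemma}\label{l:cl}
$S$ is a classical group with $m\geqslant13$.
\end{lemma}

\begin{proof}
By \cite{VV05,VV11}, sporadic groups, exceptional groups and classical groups with $m\leqslant 12$ have no cocliques of size $13$.
It remains to exclude $S=A_d$. Set $w(2)=4$ and $w(r)=r$ for odd primes $r$.
Distinct primes $r,s\in\pi(A_d)$ are adjacent if and only if $w(r)+w(s)\leqslant d$.

The interval $(n/2,n]$ contains three integers $i\equiv4\pmod8$, and $|\Delta_i|\geqslant2$ for each of them by Lemma \ref{l:sch}.
These three sets are cliques with no edges between them, so at most one of them contains a bad prime.
Take distinct $r_1,r_2$ in one of the two other sets and distinct $s_1,s_2$ in the second.
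Since $r_1r_2$ and $s_1s_2$ are edges, $w(r_1)+w(r_2)+w(s_1)+w(s_2)\leqslant2d$.
Since $r_1s_1$ and $r_2s_2$ are not edges, the same sum exceeds $2d$, a contradiction.
\end{proof}

From now on $m$, $u$, $v$ and $\varphi$ refer to $S$, as in Section 3.

\begin{lemma}\label{l:out}
$\pi(\overline G/S)\subseteq\pi(u(u^4-1))\subseteq X$.
\end{lemma}

\begin{proof}
The second inclusion follows from \eqref{e:plus1} and Lemma \ref{l:small}(i). Hence $u(u^4-1)$ has at most five prime divisors.

Write $u=v^f$ and suppose that a prime $d\geqslant5$ divides $f$.
Then $u(u^4-1)$ is divisible by $v$, by a prime divisor of $v^2-1$, and by a prime from each of $R_4(v)$, $R_d(v)$, $R_{2d}(v)$ and $R_{4d}(v)$.
These are six distinct primes, a contradiction. So $\pi(f)\subseteq\{2,3\}$.
Every prime divisor of $|\Out S|$ divides $2f(u^2-1)$, and $6$ divides $u(u^4-1)$. This gives the first inclusion.
\end{proof}

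\begin{lemma}\label{l:K}
$\pi(K)\subseteq X$.
\end{lemma}

\begin{proof}
Let $r\in\pi(K)$. By Lemma \ref{l:out} we may assume that $r\neq v$.
Let $\rho$ be a coclique of $GK(G)$ with $r\in\rho$ and $|\rho|\geqslant3$. The other members of $\rho$ are good.
By Lemma \ref{l:small}(ii), it suffices to show that $r$ is adjacent to every good prime $s$ such that $\varphi(s)\leqslant m-2$ and $\varphi(s)$ is not a power of $2$.

Such a prime $s$ is different from $2$ and $v$, and it is not a Fermat prime.
It divides the order of a proper parabolic subgroup $P$ of $S$, namely the stabilizer of a singular point.
An element $x\in P$ of order $s$ acts nontrivially on $O_v(P)$, because $C_P(O_v(P))\leqslant O_v(P)$ \cite[Corollary 3.1.4]{GLS}.

Let $V$ be a chief factor of $G$ that lies below $K$ and is an $r$-group, and let $C=C_G(V)$.
If $C\not\leqslant K$, then $CK/K$ contains $S$. In this case $s$ divides $|C|$ and $rs\in\omega(G)$.

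Suppose that $C\leqslant K$. Let $Q$ be a Sylow $v$-subgroup of the preimage of $O_v(P)$ in $G/C$.
By the Frattini argument, some $s$-element $y\in G/C$ normalizes $Q$ and maps onto $x$.
Then $[Q,y]\neq1$, and $|y|=s$ since $s$ does not divide $|K|$.
The group $Q\rtimes\langle y\rangle$ acts faithfully on $V$, so $C_V(y)\neq0$ by Lemma \ref{l:hh}. Again $rs\in\omega(G)$.
\end{proof}

Thus every bad prime lies in $X$.

\begin{lemma}\label{l:comp}
We have $t(r,G)\leqslant t(r,S)$ for all $r\in\pi(S)$, and $t(S)\leqslant t(G)+2$.
\end{lemma}

\begin{proof}
Let $\rho$ be a coclique of $GK(G)$ of size $t(r,G)$ containing $r$. If $r\in X$, then $\rho\cap X=\{r\}$, since $X$ is a clique.
If $r\notin X$, then $|\rho|\geqslant7$ and $\rho\cap X=\varnothing$.
In both cases $\rho\subseteq\pi(S)$, so $\rho$ is a coclique of $GK(S)$.

The primes $2$, $3$ and $5$ divide $u(u^4-1)$. So they lie in $X$, and by Lemma \ref{l:small}(i) they do not belong to a largest coclique of $GK(S)$.
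Such a coclique therefore contains at most two bad primes, and its other members form a coclique of $GK(G)$.
\end{proof}

\section{The nonabelian composition factor}

We first determine the type of $S$, and then its field and dimension.

\begin{lemma}\label{l:BCD}
$S$ is neither symplectic nor orthogonal.
\end{lemma}

\begin{proof}
Suppose that it is. Lemmas \ref{l:adj}(iv) and \ref{l:comp} give $(3m-2)/4\leqslant(n+1)/2+2$, that is, $m\leqslant(2n+12)/3$.
So by Lemmas \ref{l:small}(iii) and \ref{l:comp}, a prime $r\in\pi(S)$ with $\varphi(r)\leqslant m/3$ satisfies $t(r,G)\leqslant n/3+5$.

Since $n\geqslant48$, there are three distinct integers $i_1,i_2,i_3$ in the interval $(n/3+5,n/2]$.
Choose $a_j\in\Delta_{i_j}$ and $b_j\in\Delta_{2i_j}$ for $j=1,2,3$.
By Lemma \ref{l:L}(i), the $a_j$ are pairwise adjacent, the $b_j$ are pairwise nonadjacent, and $a_j$ is adjacent to $b_l$ only when $j=l$.
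Each of these six primes lies in a coclique of $GK(G)$ of size greater than $n/3+5$. Hence all of them are good and have $\varphi>m/3$.

Let $j\neq l$. The prime $a_l$ is adjacent to $a_j$ but not to $b_j$, so $a_j$ and $b_j$ lie in different classes.
Now Lemma \ref{l:adj}(i,iii) yields
$$\varphi(a_j)+\varphi(b_j)\leqslant m\leqslant\varphi(a_j)+\varphi(b_l).$$
As this holds for all $j\neq l$, we get $\varphi(b_1)=\varphi(b_2)=\varphi(b_3)$.
So two of the $b_j$ lie in the same class and are adjacent, a contradiction.
\end{proof}

\begin{lemma}\label{l:A}
$S\simeq L$ and $\pi(G)=\pi(S)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:BCD}, we have $S=L_m^\tau(u)$, and $\lceil m/2\rceil=t(S)\geqslant23$. Let
$$Y=\{r\in\pi(S)\mid\varphi(r)\leqslant6\}.$$
By Lemma \ref{l:tA}, this is the set of primes with $t(r,S)\leqslant 6$. So $Y\subseteq X$ by Lemma \ref{l:comp}.

If $u\geqslant3$, then $Y$ contains $v$, a prime divisor of $u^2-1$, and a prime from each of the sets $R_i(\tau u)$ with $3\leqslant i\leqslant6$.
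This is impossible, since $|X|=5$. Hence $u=2$, and $Y$ is $\{2,3,5,7,31\}$ if $\tau=+$ and $\{2,3,5,7,11\}$ if $\tau=-$.
In both cases $Y=X$. In particular, the bad primes lie in $Y$, and $\pi(G)=\pi(S)$.

If $r\notin Y$, then a largest coclique of $GK(S)$ through $r$ has size at least $7$. It avoids $Y$, so it consists of good primes.
Together with Lemma \ref{l:comp}, this gives $t(r,G)=t(r,S)$. Therefore the primes with $t(r,G)=11$ are exactly those in $R_{11}(\tau 2)$.
There are two such primes by Lemma \ref{l:L}(iv), whereas $R_{11}(-2)=\{683\}$. Thus $\tau=+$.

Finally, $|\pi(L_m(2))|=|\pi(G)|=|\pi(L_n(2))|$, so $m=n$ by Lemma \ref{l:bz}.
\end{proof}

We can now finish the proof of Theorem \ref{t:2}. By Lemma \ref{l:A}, the graph $GK(L)$ is a subgraph of $GK(G)$ with the same vertex set.
The two graphs have the same number of edges, so they are equal.

The group $\Out L$ has order $2$. Let $j$ be the even number in $\{n-1,n\}$.
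Let $J$ be the Gram matrix of a nondegenerate alternating form in dimension $j$, extended by a diagonal entry $1$ if $j=n-1$.
The map $g\mapsto J^{-1}g^{-\top}J$ is an outer automorphism of order $2$ that centralizes a subgroup $Sp_j(2)$.
Hence $2$ is adjacent to the primes of $R_j$ in $GK(\Aut L)$, but not in $GK(L)$. It follows that $G/K\simeq L$, and Theorem \ref{t:2} is proved.

\section{The solvable radical}

We begin with two identities for characters of the groups $H_k=GL_k(2)=L_k(2)$.
Parabolic induction makes the direct sum of the spaces of complex class functions on the $H_k$, $k\geqslant0$, a commutative and associative graded algebra.
Let $\reg_k$ be the regular character of $H_k$ and let $\gamma_k$ be its Gelfand--Graev character.

For a partition or composition $\mu$, we write $l(\mu)$ for the number of its parts.
If $\mu$ is a partition of $k$, let $T_\mu$ be the corresponding maximal torus of $H_k$, of order $\prod_i(2^{\mu_i}-1)$, and set
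$$p_\mu=(-1)^{k-l(\mu)}\sum_{\theta}R_{T_\mu,\theta}.$$
Here $\theta$ runs over the linear characters of $T_\mu$, and $R_{T_\mu,\theta}$ is the Deligne--Lusztig character.
By transitivity of induction, $p_\mu=p_{\mu_1}p_{\mu_2}\cdots$.

For a composition $\alpha=(\alpha_1,\alpha_2,\dots)$ of $n$, set $\gamma_\alpha=\gamma_{\alpha_1}\gamma_{\alpha_2}\cdots$.
Let $I(\alpha)$ be the set of those $i\in\{1,\dots,n-1\}$ that are not of the form $\alpha_1+\dots+\alpha_h$, and let
$$c_\alpha=\prod_{i\in I(\alpha)}(2^i-1).$$
The character $\gamma_\alpha$ is induced from a linear character of the upper unitriangular group $U$ of $H_n$,
namely the one that is nontrivial on the $i$th simple root subgroup exactly when $i\in I(\alpha)$.

The following identities belong to the classical theory of $GL_n$ (see \cite{Zel}); we include a short derivation.

\begin{lemma}\label{l:id}
With $\alpha$ running over the compositions of $n$, we have
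$$\reg_n=\sum_\alpha c_\alpha\gamma_\alpha\qquad\text{and}\qquad p_n=\sum_\alpha(-1)^{l(\alpha)-1}\alpha_1\gamma_\alpha.$$
\end{lemma}

\begin{proof}
Let $w_\mu$ be the order of the centralizer of a permutation of cycle type $\mu$, and let $h_k=\prod_{i=1}^k(2^i-1)$ be the odd part of $|H_k|$.
The formulas of Deligne and Lusztig for the Gelfand--Graev and regular characters \cite[Theorem 10.7 and Proposition 7.5]{DL} read
$$\gamma_k=\sum_\mu\frac{p_\mu}{w_\mu},\qquad \reg_k=h_k\sum_\mu\frac{p_\mu}{w_\mu|T_\mu|},$$
where $\mu$ runs over the partitions of $k$. In terms of generating functions,
\begin{align*}
A(z)&=\sum_{k\geqslant0}\gamma_kz^k=\exp\sum_{k\geqslant1}\frac{p_kz^k}{k},\\
D(z)&=\sum_{k\geqslant0}\frac{\reg_k}{h_k}z^k=\exp\sum_{k\geqslant1}\frac{p_kz^k}{k(2^k-1)}.
\end{align*}
Hence $D(2z)=D(z)A(z)$. Comparing coefficients gives
$$\reg_n=\sum_{k=1}^n\frac{h_{n-1}}{h_{n-k}}\reg_{n-k}\gamma_k,$$
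and the first identity follows by induction. The second follows on expanding $\sum_kp_kz^k=zA'(z)/A(z)$ in powers of $A(z)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Let $g\in H_n$ have order $s$. We may assume that the module $V$ is irreducible and nontrivial over an algebraically closed field.
Let $\beta$ be its Brauer character, extended by zero to the $\ell$-singular elements, and set $d_\alpha=\langle\beta,\gamma_\alpha\rangle$.
This is the dimension of an eigenspace of $U$ on $V$, so $d_\alpha\geqslant0$.
Since the algebra of class functions is commutative, $d_\alpha$ does not depend on the order of the parts of $\alpha$. By Lemma \ref{l:id},
\begin{equation}\label{e:deg}
\beta(1)=\sum_\alpha c_\alpha d_\alpha.
\end{equation}

We first bound $\beta(x)$ for $1\neq x\in\langle g\rangle$. The element $x$ is regular semisimple and lies in the cyclic torus $T=T_{(n)}$ of order $2^n-1$.
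By \cite[Proposition 7.5]{DL},
$$\beta(x)=\sum_\theta a_\theta\theta(x),\quad\text{where }a_\theta=\langle\beta,R_{T,\theta}\rangle.$$
The function $\beta$ is a linear combination of irreducible characters from a single $\ell$-block.
By the theorem of Brou\'e and Michel \cite{BM}, the semisimple elements labelling the Lusztig series of these characters have conjugate $\ell'$-parts.
As $\ell$ does not divide $|T|$, all $\theta$ with $a_\theta\neq0$ correspond to one semisimple class.
Two elements of $T$ that are conjugate in $H_n$ are conjugate under the normalizer of $T$, so these $\theta$ give the same character $R_{T,\theta}$.
Hence all nonzero $a_\theta$ are equal. Using Lemma \ref{l:id}, we obtain
$$|\beta(x)|\leqslant\sum_\theta|a_\theta|=|\langle\beta,p_n\rangle|\leqslant\sum_\alpha\alpha_1d_\alpha.$$
Together with \eqref{e:deg}, this gives
\begin{equation}\label{e:fix}
s\dim C_V(g)\geqslant\sum_\alpha\bigl(c_\alpha-(s-1)\alpha_1\bigr)d_\alpha.
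\end{equation}
We group the terms on the right according to the partition underlying $\alpha$. Let $j=|I(\alpha)|=n-l(\alpha)$.

Suppose that $j\geqslant2$. The sum of $\alpha_1$ over all compositions with $n-j$ parts is $\binom nj$.
If the parts of $\alpha$ are arranged in nondecreasing order, then $I(\alpha)$ contains $n-1$, a second number that is at least $n-3$ and, when $j\geqslant3$, a third that is at least $n-5$.
For this arrangement, $c_\alpha>2^{2n-6}$ if $j=2$, and $c_\alpha>2^{3n-12}$ if $j\geqslant3$. In both cases $c_\alpha>2^n\binom nj$.
So for each partition with $j\geqslant 2$, the total coefficient of $d_\alpha$ in \eqref{e:fix} is positive.

Let $d_0$ and $d_1$ be the values of $d_\alpha$ for $j=0$ and $j=1$. We claim that
\begin{equation}\label{e:d0}
d_0\leqslant(n-1)d_1.
\end{equation}
Let $P_1,\dots,P_{n-1}$ be the minimal parabolic subgroups properly containing $U$.
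The group $P_i/O_2(P_i)\simeq S_3$ acts on $C_V(O_2(P_i))$, and it is generated by the involution $b$ in $U/O_2(P_i)$ and an element $y$ of order $3$.
The $1$-eigenspace of $b$ is $C_V(U)$, of dimension $d_0$, and the $(-1)$-eigenspace has dimension $d_1$.
The operator $y-y^{-1}$ maps the first space to the second, with kernel $C_V(P_i)$.
These $n-1$ kernels have zero intersection, since the $P_i$ generate $H_n$ and $V$ is irreducible and nontrivial. This proves \eqref{e:d0}.

Over the compositions with $j=1$, the sum of the $c_\alpha$ is $2^n-n-1$ and the sum of the $\alpha_1$ is $n$.
By \eqref{e:d0}, the terms with $j\leqslant1$ therefore contribute at least
\begin{equation}\label{e:low}
\bigl(2^n-n-1-(s-1)(2n-1)\bigr)d_1
\end{equation}
to \eqref{e:fix}. Now $(2^n-1)/s\geqslant2n+1$. If $n$ is a prime, this holds because $s\neq2^n-1$ and every prime divisor of $2^n-1$ is congruent to $1$ modulo $2n$.
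Otherwise $n$ has a proper divisor $d\geqslant\sqrt n$, so $d\geqslant 7$ and $(2^n-1)/s\geqslant2^d-1\geqslant2d^2+1$.
Thus the coefficient of $d_1$ in \eqref{e:low} is positive.

By \eqref{e:deg} and \eqref{e:d0}, some $d_\alpha$ with $j\geqslant1$ is nonzero. Hence the right-hand side of \eqref{e:fix} is positive.
\end{proof}

In characteristic $2$ the relevant fixed points are described by admissibility.

\begin{lemma}\label{l:adm}
Let $n\geqslant48$ and $1\leqslant k\leqslant n-1$.
\begin{enumerate}
\item The number $k$ is admissible if and only if some element of $L_n(2)$ of prime order $s\in R_{n-1}\cup R_n$ fixes a nonzero vector of $\Lambda^k$.
\item If $n$ is odd or divisible by $6$, then $k$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the natural module, an element of order $s$ has eigenvalues $\zeta^a$, where $\zeta$ is a primitive $s$th root of unity.
Here $a$ runs over $1,2,\dots,2^{n-1}$ if $s\in R_n$, and over $0,1,2,\dots,2^{n-2}$ if $s\in R_{n-1}$.
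The eigenvalues on $\Lambda^k$ are the products of $k$ of these.

(ii) If $j$ is even, then the numbers $1,2,\dots,2^{j-1}$ split into $j/2$ pairs $\{2^i,2^{i+j/2}\}$, and the sum of each pair is divisible by every prime in $R_j$.
For odd $n$, take $j=n-1$ and use $[k/2]$ pairs, together with $0$ if $k$ is odd.

Let $6$ divide $n$. The numbers $1$ and $n-1$ are admissible, as the sums $0$ and $1+2+\dots+2^{n-2}$ show.
If $k$ is even, use $k/2$ pairs with $j=n$. If $k$ is odd and $3\leqslant k\leqslant n-3$, use the triple $\{1,2^{n/3},2^{2n/3}\}$, whose sum is divisible by every prime in $R_n$,
together with $(k-3)/2$ of the $n/2-3$ pairs disjoint from it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Suppose that $GK(G)$ is isomorphic to $GK(L)$ and $G\not\simeq L$. By Theorem \ref{t:2}, we have $GK(G)=GK(L)$ and $G/K\simeq L$ with $K\neq1$.
Choose a chief factor $V=K/N$ of $G$. It is an irreducible $L$-module in some characteristic $r\in\pi(L)$.
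If $s$ is a non-neighbour of $r$, then $C_V(g)=0$ for every $g\in L$ of order $s$. Since $r$ has a non-neighbour, $V$ is faithful.

Let $r=2$. The non-neighbours of $2$ are the primes in $R_{n-1}\cup R_n$.
By Lemmas \ref{l:wt} and \ref{l:adm}(i), some $k$ with $1\leqslant k\leqslant n-1$ is not admissible (the case $k=0$ is excluded because $\Lambda^0$ is trivial).
By Lemma \ref{l:adm}(ii), the number $n$ is then even and not divisible by $6$.

Let $r$ be odd. Lemma \ref{l:K} gives $t(r,L)\leqslant6$, so $r$ is adjacent to $2$.
If $s\in R_j$ with $j<n$, then $L$ contains a Frobenius group with elementary abelian kernel of order $2^j$ and complement of order $s$.
By Lemma \ref{l:hh}, the prime $s$ is not a non-neighbour of $r$. Thus all non-neighbours of $r$ lie in the clique $R_n$, and $t(r,L)=2$.
Lemma \ref{l:L} shows that $r=3$, that $n$ is odd and that every prime in $R_n$ is a non-neighbour of $3$.
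As $3$ does not divide $2^n-1$, Theorem \ref{t:3} implies that $2^n-1$ is a prime.

This proves that the conditions in (i) and (ii) are sufficient, and the last sentence of (ii) is contained in Lemma \ref{l:adm}(ii).

Conversely, if some $k$ with $1\leqslant k\leqslant n-1$ is not admissible, let $V=\Lambda^k$ and $r=2$.
If $2^n-1$ is a prime, let $r=3$ and let $V$ consist of the vectors with coordinate sum zero in the permutation module over $\mathbb F_3$ on the $2^n-1$ nonzero vectors of the natural module.
In the latter case an element of order $2^n-1$ permutes the coordinates transitively, and a nonzero constant vector does not lie in $V$.
So in both cases, by Lemmas \ref{l:L}(ii) and \ref{l:adm}(i), no element whose order is a non-neighbour of $r$ fixes a nonzero vector of $V$.
Hence $GK(V^{\oplus i}\rtimes L)=GK(L)$ for all $i\geqslant1$. This proves (iii) and the necessity of the conditions in (i) and (ii).
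\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} M. Brou\'e, J. Michel, Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini, J. Reine Angew. Math. 395 (1989), 56--67.

\bibitem{BK} J. Brundan, A. Kleshchev, Lower bounds for degrees of irreducible Brauer characters of finite general linear groups, J. Algebra 223 (2000), 615--629.

\bibitem{But} A.A. Buturlakin, Spectra of finite linear and unitary groups, Algebra Logic 47 (2008), 91--99.

\bibitem{CM} P.J. Cameron, N.V. Maslova, Criterion of unrecognizability of a finite group by its Gruenberg--Kegel graph, J. Algebra 607 (2022), 186--213; arXiv:2012.01482.

\bibitem{CMZ} M. Chen, N.V. Maslova, M.R. Zinov'eva, On characterization of groups by isomorphism type of Gruenberg--Kegel graph, preprint, 2025.

\bibitem{DL} P. Deligne, G. Lusztig, Representations of reductive groups over finite fields, Ann. of Math. 103 (1976), 103--161.

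\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, The classification of the finite simple groups, Number 3, Amer. Math. Soc., Providence, 1998.

\bibitem{GSV} M.A. Grechkoseeva, A.M. Staroletov, A.V. Vasil'ev, The problem of recognition of finite simple groups by element orders is solved, arXiv:2608.01754.

\bibitem{GVZ} M.A. Grechkoseeva, A.V. Vasil'ev, M.A. Zvezdina, Recognition of symplectic and orthogonal groups of small dimensions by spectrum, J. Algebra Appl. 18 (2019), 1950230.

\bibitem{Hig} G. Higman, Finite groups in which every element has prime power order, J. London Math. Soc. 32 (1957), 335--342.

\bibitem{KM} B. Khosravi, H. Moradi, Quasirecognition by prime graph of finite simple groups $L_n(2)$ and $U_n(2)$, Acta Math. Hungar. 132 (2011), 140--153.

\bibitem{LP} M. Lee, T. Popiel, Recognisability of the sporadic groups by the isomorphism types of their prime graphs, preprint, 2023.

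\bibitem{Pre} A.A. Premet, Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic, Math. USSR-Sb. 61 (1988), 167--183.

\bibitem{Sch} A. Schinzel, On primitive prime factors of $a^n-b^n$, Proc. Cambridge Philos. Soc. 58 (1962), 555--562.

\bibitem{St} R. Steinberg, Representations of algebraic groups, Nagoya Math. J. 22 (1963), 33--56.

\bibitem{Sup} I.D. Suprunenko, Preservation of systems of weights of irreducible representations of an algebraic group and a Lie algebra of type $A_l$ with bounded higher weights in reduction modulo $p$, Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk (1983), no. 2, 18--22.

\bibitem{Vas05} A.V. Vasil'ev, On connection between the structure of a finite group and the properties of its prime graph, Siberian Math. J. 46 (2005), 396--404.

\bibitem{Vas15} A.V. Vasil'ev, On finite groups isospectral to simple classical groups, J. Algebra 423 (2015), 318--374.

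\bibitem{VV05} A.V. Vasil'ev, E.P. Vdovin, An adjacency criterion for the prime graph of a finite simple group, Algebra Logic 44 (2005), 381--406.

\bibitem{VV11} A.V. Vasil'ev, E.P. Vdovin, Cocliques of maximal size in the prime graph of a finite simple group, Algebra Logic 50 (2011), 291--322.

\bibitem{Zav06} A.V. Zavarnitsine, Recognition of finite groups by the prime graph, Algebra Logic 45 (2006), 220--231.

\bibitem{Zav08} A.V. Zavarnitsine, Properties of element orders in covers for $L_n(q)$ and $U_n(q)$, Siberian Math. J. 49 (2008), 246--256.

\bibitem{Zav10} A.V. Zavarnitsine, Uniqueness of the prime graph of $L_{16}(2)$, Sib. Elektron. Mat. Izv. 7 (2010), 119--121.

\bibitem{ZM} A.V. Zavarnitsine, V.D. Mazurov, On element orders in coverings of the simple groups $L_n(q)$ and $U_n(q)$, Proc. Steklov Inst. Math. 257, Suppl. 1 (2007), S145--S154.

\bibitem{Zel} A.V. Zelevinsky, Representations of finite classical groups. A Hopf algebra approach, Lecture Notes in Math. 869, Springer, Berlin, 1981.

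\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, Monatsh. Math. Phys. 3 (1892), 265--284.

\end{thebibliography}

\end{document}
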